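\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle#1\rangle}

\begin{document}

\title{A short proof of the renormalisation theorem for\\
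FitzHugh--Nagumo SPDEs in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berglund and Kuehn showed that FitzHugh--Nagumo-type SPDEs on the
three-dimensional torus, with an arbitrary cubic nonlinearity, have renormalised
local solutions. Their proof extends the theory of regularity structures to a
kernel that is singular along the time axis. We give a short, self-contained
proof of the same theorem, for the same initial conditions and up to the
explosion time. The main observation is that integrating the relevant random
fields in time gains one derivative in space, so that the second component is a
H\"older continuous function. The fixed-point argument then needs only
Littlewood--Paley blocks and the inequalities of H\"older and Young. All
stochastic estimates are included.
\end{abstract}

\section{Set-up and earlier work}
\label{sec:setup}

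In~\cite{BK2016}, Berglund and Kuehn studied the system
\begin{align}
\nonumber
\partial_t u &= \Delta_x u + F(u,v) + \xi\;, \\
\partial_t v &= a_1 u + a_2 v
\label{eq:fhn}
\end{align}
on $\T^3=(\R/\Z)^3$, driven by space-time white noise $\xi$. Here
$a_1,a_2\in\R$ and
\begin{equation}
 F(u,v) = \alpha_1 u + \alpha_2 v + \beta_1 u^2 + \beta_2 uv + \beta_3 v^2
 + \gamma_1 u^3 + \gamma_2 u^2v + \gamma_3 uv^2 + \gamma_4 v^3\;.
\end{equation}
The convergence of renormalised approximations for every such $F$ is the main
theorem of the corrigendum~\cite{BK2019}. The obstacle is that $v$ is obtained
from $u$ by a convolution in time alone, which the Schauder theory of
regularity structures~\cite{Hairer2014} does not cover. The solution found
in~\cite{BK2019} is to add infinitely many symbols to the regularity structure,
to work with time-shifted models, and to prove new multilevel Schauder
estimates. We know of no other proof.

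More elementary methods exist for the scalar $\Phi^4_3$ equation. Catellier and
Chouk~\cite{CC2018} solved it with the paracontrolled calculus of Gubinelli,
Imkeller and Perkowski~\cite{GIP2015}. Jagannath and Perkowski~\cite{JP2023}
gave a short construction by an exponential transform, for regular perturbations
of the Gaussian initial condition and taking the stochastic estimates as known.
These works do not treat the product of $v$ with the square of the stochastic
convolution, which appears in~\eqref{eq:fhn} as soon as $\gamma_2\neq0$.

Our proof rests on three points.
\begin{enumerate}
\item The Fourier mode $k$ of the stochastic convolution decorrelates in a time
of order $|k|^{-2}$, so its time integral gains a factor $|k|^{-1}$. The same is
true for its Wick powers. As a result, $v$ is the sum of an explicit H\"older
function and a remainder of regularity greater than $1$, and this remainder can
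be multiplied classically with every distribution in the problem.
\item The two singular products involving the unknown are defined by freezing a
coefficient in each Littlewood--Paley block. These two short estimates replace
the usual commutator and paralinearisation lemmas.
\item The singularity at $t=0$ is measured by integrability in time, not by
weights. The Schauder estimates then reduce to Young's inequality, and the
condition $\eta>-\frac23$ on the initial regularity says that the cubic term is
integrable in time.
\end{enumerate}

Several ingredients are borrowed. Subtracting the stochastic convolution goes
back to Da Prato and Debussche~\cite{DPD2003}. The further expansion of $u$ is
that of~\cite{CC2018}, and we split the remainder as Mourrat and
Weber~\cite{MW2017} do. Freezing a coefficient block by block is the idea
behind~\cite[Lem.~2.3]{GIP2015}. The function spaces are those of Chemin and
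Lerner~\cite{CL1995}, and the stochastic estimates follow the Fourier method
of~\cite{CC2018,MWX2017}. None of the theorems of these papers is used. We rely
only on Bernstein's inequality, the Sobolev embedding in one variable, and the
basic properties of Wiener chaos recalled in Appendix~\ref{app:stoch}.

\section{Results}
\label{sec:results}

Let $\varrho\in L^2(\R^4)$ have compact support and integral $1$. Put
$\varrho_\eps(t,x)=\eps^{-5}\varrho(\eps^{-2}t,\eps^{-1}x)$ and
$\xi^\eps=\varrho_\eps*\xi$. The renormalised system is
\begin{align}
\nonumber
\partial_t u^\eps &= \Delta_x u^\eps + F(u^\eps,v^\eps) + c_0(\eps) +
c_1(\eps)u^\eps + c_2(\eps)v^\eps + \xi^\eps\;, \\
\partial_t v^\eps &= a_1 u^\eps + a_2 v^\eps\;.
\label{eq:renorm}
\end{align}
By a solution we mean a mild solution such that, locally in time,
$u^\eps\in L^3_tL^\infty_x$ and $v^\eps\in L^\infty_tL^\infty_x$.

Write $\cL=\partial_t-\Delta_x+1$, and define stationary fields $X,W,H,Z$,
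depending on $\eps$, by
\begin{equation}
\label{eq:fields}
 \cL X=\xi^\eps\;,\qquad W=X^2-C_1\;,\qquad \cL H=W\;,\qquad
 \cL Z=X^3-3C_1X\;.
\end{equation}
Here $C_1=\E[X(0)^2]$, and we also set $C_2=\E[H(0)W(0)]$. We choose
\begin{equation}
\label{eq:constants}
 (c_0,c_1,c_2)(\eps) = -\bigl[C_1+3\gamma_1C_2\bigr]\,(\beta_1,3\gamma_1,\gamma_2)\;.
\end{equation}
These are the expressions found in~\cite{BK2019}, with the kernel of $\cL^{-1}$
on the torus in place of the heat kernel. We denote by
$\cC^s=B^s_{\infty,\infty}(\T^3)$ the H\"older--Besov spaces. They are nested,
so nothing is lost by assuming $\eta<-\frac12$ below.

\begin{theorem}
\label{thm:main}
Let $u_0\in\cC^\eta$ with $-\frac23<\eta<-\frac12$, and let $v_0\in\cC^\gamma$
with $\gamma>1$. There are a random time $T^*\in(0,\infty]$ and a process
$(u,v)$ on $[0,T^*)$, locally bounded in $\cC^\eta\times\cC^{1/3}$ and
independent of the choice of $\varrho$, with the following properties.
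\begin{enumerate}
\item The system~\eqref{eq:renorm} with constants~\eqref{eq:constants} and
initial condition $(u_0,v_0)$ has a unique solution on a random interval
$[0,T^*_\eps)$, $T^*_\eps>0$. If $T^*_\eps<\infty$, then
$\norm{u^\eps_t}_{\cC^\eta}$ is unbounded on this interval. Likewise, if
$T^*<\infty$, then $\norm{u_t}_{\cC^\eta}$ is unbounded on $[0,T^*)$.
\item For every random time $\tau<T^*$, we have
$\mathbb{P}(T^*_\eps>\tau)\to1$ as $\eps\to0$, and
\begin{equation}
 \sup_{t\leqslant\tau}\bigl(\norm{u^\eps_t-u_t}_{\cC^\eta}
 +\norm{v^\eps_t-v_t}_{\cC^{1/3}}\bigr)\longrightarrow0
 \qquad\text{in probability}\;.
\end{equation}
\end{enumerate}
\end{theorem}

In~\cite{BK2016}, a local solution is one defined until its $\cC^\eta$-norm first
reaches an arbitrary cut-off $L$. The first statement provides such solutions.
The second gives convergence up to this exit time, capped at any $N<\infty$:
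choose $\tau<T^*$ such that either $\tau\geqslant N$ or
$\sup_{t\leqslant\tau}\norm{u_t}_{\cC^\eta}>L+1$. The proof applies unchanged to
vector-valued $v$, with $a_1$ a vector and $a_2$ a matrix.

Section~\ref{sec:decomp} decomposes the solution and states the linear estimates.
Section~\ref{sec:fix} contains the fixed-point argument, which is deterministic.
In Section~\ref{sec:renorm} we remove the mollification and prove the theorem.

\section{Decomposition of the solution}
\label{sec:decomp}

Decreasing $\gamma$ if necessary, we assume $\gamma\leqslant1.01$ and fix
$0<\kappa<\min\{\gamma-1,-\frac12-\eta,\frac1{200}\}$. We define exponents
$q(s)$ and $r$ by
\begin{equation}
 \frac1{q(s)}=\frac{s-\eta}2\quad\Bigl(\eta\leqslant s\leqslant\frac43\Bigr)\;,
 \qquad r=q\Bigl(\frac43\Bigr)\;,\qquad \delta=1-\frac1r=\frac\eta2+\frac13\;.
\end{equation}
Then $0<\delta<\frac1{12}$, and since $1/q(s)=\frac s2+\frac13-\delta$, we have
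\begin{equation}
\label{eq:exponents}
 q(\delta)\geqslant3r\;,\qquad q(\tfrac13)\geqslant2r\;,\qquad
 q(\tfrac23)\geqslant\tfrac32r\;,\qquad r\leqslant q(\gamma)<\tfrac43\;.
\end{equation}

\subsection{Function spaces}

Let $\chi:\R^3\to[0,1]$ be smooth, radial and non-increasing in $|k|$, equal to
$1$ for $|k|\leqslant1$ and to $0$ for $|k|\geqslant2$. Let $S_j$ be the spatial
Fourier multiplier $\chi(2^{-j}k)$ for $j\geqslant0$, and $S_j=0$ for $j<0$. The
block $\Delta_j=S_j-S_{j-1}$ has a symbol $\varphi_j\geqslant0$, and
$\norm{f}_{\cC^s}=\sup_{j\geqslant0}2^{js}\norm{\Delta_jf}_{L^\infty}$.

For $T\leqslant1$, let $\norm{\cdot}_q$ be the norm of $L^q([0,T];C(\T^3))$. The
Banach spaces $E^s_q$ and $\cH_q$ are defined by the norms
\begin{equation}
 \norm{f}_{q,s}=\sup_{j\geqslant0}2^{js}\norm{\Delta_jf}_q\;,\qquad
 \hnorm{f}_q=\norm{f}_q+\sup_{0\neq h\in[0,\infty)\times\R^3}
 \frac{\norm{f-f(\cdot-h)}_q}{|h|^{1/8}}\;.
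\end{equation}
Here $|h|$ is the Euclidean length, and $f$ is extended by zero to negative
times. All implicit constants below are uniform in $T\leqslant1$. Exactly as for
H\"older spaces, for $0<s<1$ and $x\in\R^3$,
\begin{equation}
\label{eq:embed}
 \norm{f}_{q,0}\lesssim\norm{f}_q\lesssim\norm{f}_{q,s}\;,\qquad
 \norm{f-f(\cdot-(0,x))}_q\lesssim|x|^s\norm{f}_{q,s}\;,\qquad
 \norm{f}_{q,1/8}\lesssim\hnorm{f}_q\;.
\end{equation}
We split a product into two parts, $fg=f\prec g+f\succeq g$, where
\begin{equation}
 f\prec g=\sum_jS_{j-3}f\,\Delta_jg\;,\qquad
 f\succeq g=\sum_j\Delta_jf\,S_{j+2}g\;.
\end{equation}
The $j$th term of $f\prec g$ has frequencies $2^{j-2}\leqslant|k|\leqslant2^{j+2}$.
Also, $\norm{S_jg}_q\lesssim2^{js}\norm{g}_{q,-s}$ for $s>0$. Hence, if
$1/q\geqslant1/q_1+1/q_2$ and $0<s<s'$, H\"older's inequality gives
\begin{align}
\label{eq:para}
 \norm{f\prec g}_{q,-s}&\lesssim\norm{f}_{q_1}\norm{g}_{q_2,-s}\;,\\
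\label{eq:sum}
 \sum_j\norm{R_j\,S_{j+2}g}_q&\lesssim
 \Bigl(\sup_j2^{js'}\norm{R_j}_{q_1}\Bigr)\norm{g}_{q_2,-s}
\end{align}
for any sequence of functions $R_j$. The choice $R_j=\Delta_jf$ bounds
$f\succeq g$, and thus defines the product, with
\begin{equation}
\label{eq:product}
 \norm{fg}_{q,-s}\lesssim\norm{f}_{q_1,s'}\norm{g}_{q_2,-s}\;.
\end{equation}

Let $P_t=\e^{t(\Delta_x-1)}$. We use three time integrals,
\begin{equation}
 If(t)=\int_0^tP_{t-s}f_s\dd s\;,\qquad
 Qf(t)=\int_0^t\e^{(t-s)a_2}a_1f_s\dd s\;,\qquad
 \overline f(t)=\int_0^tf_s\dd s\;.
\end{equation}
The last two are related by an integration by parts:
\begin{equation}
\label{eq:Qbar}
 Qf=a_1\overline f+a_2Q\overline f\;.
\end{equation}
As a function of $2^{-j}k$, the symbol of $\Delta_jP_t$ is supported in a fixed
ball, and it is $O(\e^{-c4^jt})$ together with each of its derivatives. Its
kernel $p_j(t,\cdot)$ on $\R^3$ therefore satisfies
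\begin{equation}
\label{eq:kernel}
 \int_{\R^3}(1+2^j|x|)\,|p_j(t,x)|\dd x\lesssim\e^{-c4^jt}\;.
\end{equation}
Young's inequality in time now gives, for $1\leqslant p\leqslant q\leqslant\infty$,
\begin{equation}
\label{eq:schauder}
 \norm{P\psi_0}_{q,s+2/q}\lesssim\norm{\psi_0}_{\cC^s}\;,\qquad
 \norm{If}_{q,s+2-2/p+2/q}\lesssim\norm{f}_{p,s}\;.
\end{equation}

\subsection{The equation for the remainder}

Put $f(u,v)=F(u,v)+u$, $A=\partial_uf$ and
$B=\frac12\partial_u^2f=\beta_1+3\gamma_1u+\gamma_2v$. The counterterm
in~\eqref{eq:renorm} equals $-[C_1+3\gamma_1C_2]B$. Dropping the index $\eps$,
we write
\begin{equation}
\label{eq:ansatz}
 (u-X,v)=U=\Theta+\Psi\;,\qquad
 \Theta=\bigl(\gamma_1Z,\;Q(X+\gamma_1Z)\bigr)\;,\qquad \Psi=(\psi,y)\;.
\end{equation}
By Taylor's formula in $u$, the system~\eqref{eq:renorm} is equivalent to
\begin{align}
\nonumber
 \cL\psi&=f(U)+A(U)X+B(U)W-3\gamma_1C_2\bigl[B(U)+3\gamma_1X\bigr]\;,\\
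\label{eq:psi}
 \partial_ty&=a_1\psi+a_2y\;,
\end{align}
with $\psi_0=u_0-X_0-\gamma_1Z_0$ and $y_0=v_0$. We will solve it in terms of the
fields above and of
\begin{equation}
\label{eq:Pi}
 \Pi_1=\Theta\succeq X\;,\qquad
 \Pi_2=\Theta\succeq W-(3\gamma_1C_2X,0)\;,\qquad
 \Pi_3=H\succeq W-C_2\;.
\end{equation}

\begin{definition}
A \emph{datum} on a compact time interval is a tuple
$D=(X,W,H,\Theta,\Pi_1,\Pi_2,\Pi_3)$ such that $\cL H=W$, the blocks of
$X,W,H,\Theta$ are continuous in time, and the norm
\begin{align}
\nonumber
 \norm{D}={}&\norm{X}_{\infty,-1/2-\kappa}+\norm{W}_{\infty,-1-\kappa}
 +\norm{\overline W}_{\infty,-\kappa}+\norm{H}_{\infty,1-\kappa}
 +\norm{\Theta}_{\infty,1/3}\\
 &+\norm{\Theta}_{C^{1/8}_tL^\infty_x}+\norm{\Pi_1}_{4,-\kappa}
 +\norm{\Pi_2}_{4,-1/2-\kappa}+\norm{\Pi_3}_{4,-\kappa}
\end{align}
is finite. The datum is \emph{classical} if $X$ and $W$ are continuous functions
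and~\eqref{eq:Pi} holds for some constant $C_2$.
\end{definition}

Data form a Banach space. The primitive $\overline W$ starts at the left end of
the interval, so restriction to a subinterval at most doubles the norm. The
initial value of $y$ is measured in the norm
\begin{equation}
 [y_0]_T=\norm{y_0}_{\cC^\eta}+T^{1/q(\gamma)}\norm{y_0}_{\cC^\gamma}\;.
\end{equation}
The factor $T^{1/q(\gamma)}$ will allow us to continue the solution for as long
as $u$ is bounded in $\cC^\eta$.

\subsection{Schauder estimates}

The unknowns are $b\in\cH_{3/2}$, which will equal $B(U)$, and $g\in E^\eta_1$,
which will collect all terms of $\cL\psi$ other than $b\prec W$. Given $(b,g)$, a
datum on $[0,T]$ and initial values $\psi_0,y_0$, we define
\begin{equation}
\label{eq:linear}
 \psi^\flat=I(b\prec W)\;,\qquad \psi^\sharp=P\psi_0+Ig\;,\qquad
 \psi=\psi^\flat+\psi^\sharp\;,\qquad y=\e^{ta_2}y_0+Q\psi\;.
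\end{equation}
From here to the end of Section~\ref{sec:fix}, implicit constants may depend on
an upper bound for $\norm{D}$, $\norm{\psi_0}_{\cC^\eta}$, $[y_0]_T$,
$\hnorm{b}_{3/2}$ and $\norm{g}_{1,\eta}$.

By~\eqref{eq:para} and~\eqref{eq:schauder}, $\psi^\flat$ has regularity
$1-\kappa$, which is just too little for a product with $W$. The next lemma
recovers what is missing in two ways, one for $u$ and one for $v$.

\begin{lemma}
\label{lem:key}
With constants independent of $y_0$, one has
\begin{align}
\label{eq:freeze}
 \norm{\Delta_j\psi^\flat-b\,\Delta_jH}_r&\lesssim2^{-j(9/8-\kappa)}\;,\\
\label{eq:average}
 \norm{\overline{\psi^\flat}}_{\infty,\gamma}&\lesssim T^{1/4}\;.
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:key}. The remaining linear estimates are
collected in the following statement, proved in Appendix~\ref{app:linear}.

\begin{prop}
\label{prop:linear}
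With constants independent of $y_0$, one has
\begin{equation}
\label{eq:memory}
 \norm{\psi}_{\infty,\eta}\lesssim1\;,\qquad
 \sup_{t\leqslant T}\,[Q\psi(t)]_T\lesssim T\;.
\end{equation}
Moreover, $\Psi=(\psi,y)$ satisfies
\begin{equation}
\label{eq:Psi}
 \norm{\Psi}_{3r}+\norm{\Psi}_{2r,1/3}+\norm{\Psi}_{3r/2,2/3}
 +\norm{(\psi^\sharp,y)}_{r,\gamma}+\hnorm{\Psi}_2\lesssim1\;.
\end{equation}
\end{prop}

\section{Fixed point argument}
\label{sec:fix}

Let $U=\Theta+\Psi$, with $\Psi$ given by~\eqref{eq:linear}. The errors made by
freezing coefficients in the blocks of $A(U)$ and $\psi^\flat$ are
\begin{equation}
 R^A_j=\Delta_jA(U)-\nabla A(U)\cdot\Delta_jU\;,\qquad
 R^\flat_j=\Delta_j\psi^\flat-b\,\Delta_jH\;.
\end{equation}
We define $\cM(b,g)=\bigl(B(U),\,f(U)+g_X+g_W\bigr)$, where
\begin{align}
\label{eq:gX}
 g_X&=A(U)\prec X+\nabla A(U)\cdot\bigl[\Pi_1+\Psi\succeq X\bigr]
 +\sum_jR^A_j\,S_{j+2}X\;,\\
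\label{eq:gW}
 g_W&=\nabla B\cdot\Pi_2+B(\psi^\sharp,y)\succeq W
 +3\gamma_1\Bigl[b\,\Pi_3+\sum_jR^\flat_j\,S_{j+2}W\Bigr]\;.
\end{align}

\begin{prop}
\label{prop:fix}
For every $M>0$ there is a $T_M\in(0,1]$ with the following property. Suppose
that $T\leqslant T_M$ and that $\norm{D}$, $\norm{\psi_0}_{\cC^\eta}$ and
$[y_0]_T$ are all strictly less than $M$. Then $\cM$ has a unique fixed point in
the closed unit ball of $\cH_{3/2}\times E^\eta_1$. The corresponding pair
$(\psi,y)\in E^\eta_\infty\times E^\gamma_\infty$ is a Lipschitz function of
$(D,\psi_0,y_0)$. If $D$ is classical, this pair is a mild solution
of~\eqref{eq:psi}.
\end{prop}

\begin{proof}
By~\eqref{eq:Psi} and the bounds on $\Theta$, we have
$\norm{U}_{3r}+\norm{U}_{2r,1/3}+\hnorm{U}_2\lesssim1$. Since $B$ is affine,
H\"older's inequality gives $\hnorm{B(U)}_{3/2}\lesssim T^{1/6}$. Next we check
that every term in the second component of $\cM$ is bounded in $E^\eta_r$.
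\begin{itemize}
\item The cubic term $f(U)$ is bounded in $\norm{\cdot}_r$. The terms
$A(U)\prec X$ and $\nabla B\cdot\Pi_2$ are bounded in $E_r^{-1/2-\kappa}$, the
first one by~\eqref{eq:para}.
\item The product $\nabla A(U)\cdot\Pi_1$ is of type
$E_{2r}^{1/3}\times E_4^{-\kappa}$, and $b\,\Pi_3$ is of type
$E_{3/2}^{1/8}\times E_4^{-\kappa}$. As $\frac1r>\frac{11}{12}$, both are bounded
in $E_r^{-\kappa}$ by~\eqref{eq:product}.
\item By~\eqref{eq:sum} and~\eqref{eq:Psi}, $\norm{\Psi\succeq X}_{3r/2}\lesssim1$,
so $\nabla A(U)\cdot(\Psi\succeq X)$ is bounded in $\norm{\cdot}_r$. So is
$B(\psi^\sharp,y)\succeq W$, because $\gamma>1+\kappa$.
\item Let $A_2$ be the quadratic part of $A$. For $j\geqslant1$ the kernel
$p_j(0,\cdot)$ of $\Delta_j$ has mean zero, so
\[
 R^A_j(t,x)=\int_{\R^3}p_j(0,h)\,A_2\bigl(U(t,x-h)-U(t,x)\bigr)\dd h\;.
\]
Then~\eqref{eq:embed} and~\eqref{eq:kernel} give
$\norm{R^A_j}_r\lesssim2^{-2j/3}$, a bound which is trivial for $j=0$. For
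$R^\flat_j$ we have~\eqref{eq:freeze}. As $\frac23>\frac12+\kappa$ and
$\frac98-\kappa>1+\kappa$, both series are bounded in $\norm{\cdot}_r$
by~\eqref{eq:sum}.
\end{itemize}
Since $\norm{\cdot}_{1,\eta}\leqslant T^\delta\norm{\cdot}_{r,\eta}$ and
$\delta<\frac16$, the norm of $\cM(b,g)$ in $\cH_{3/2}\times E_1^\eta$ is
$O(T^\delta)$, uniformly on bounded sets of arguments $(b,g,D,\psi_0,y_0)$.

Differences need no separate estimates. Along every line in the space of
arguments, $\cM$ is a polynomial of degree at most $6$. The derivative at $0$ of
such a polynomial is a fixed linear combination of its values at seven points of
$[0,1]$. Hence the Lipschitz constant of $\cM$ on a ball is at most a universal
multiple of its supremum on the ball whose radius is larger by $1$, and this is
$O(T^\delta)$. For small $T$, the map $\cM$ is thus a contraction of the unit
ball, and its fixed point is Lipschitz in $(D,\psi_0,y_0)$. The same reasoning
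applies to the polynomial map~\eqref{eq:linear}, which is bounded
by~\eqref{eq:memory}.

Finally, let $D$ be classical. All the series then converge absolutely, and
\begin{gather*}
 \nabla A(U)\cdot\bigl[\Pi_1+\Psi\succeq X\bigr]+\sum_jR^A_j\,S_{j+2}X
 =A(U)\succeq X\;,\\
 b\,\Pi_3+\sum_jR^\flat_j\,S_{j+2}W=\psi^\flat\succeq W-C_2b\;.
\end{gather*}
Since $B(U)=\nabla B\cdot\Theta+B(\psi^\sharp,y)+3\gamma_1\psi^\flat$, we obtain
\[
 g_X=A(U)X\;,\qquad g_W=B(U)\succeq W-3\gamma_1C_2\bigl[b+3\gamma_1X\bigr]\;.
\]
At a fixed point $b=B(U)$, so $\cL\psi=b\prec W+g$ is the first equation
in~\eqref{eq:psi}.
\end{proof}

Now let $D$ be defined on $[0,\infty)$, with finite norm on compact intervals. A
\emph{chain} for $(D,\psi_0,y_0)$ is a triple $(M,T,n)$ such that
Proposition~\ref{prop:fix} applies successively on $[iT,(i+1)T]$,
$0\leqslant i<n$, each step starting from the final value of the previous one. A
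chain defines $(\psi,y)$ on $[0,nT]$. The hypotheses of the proposition are
strict inequalities. Hence the set of $(D,\psi_0,y_0)$ admitting a given chain is
open, and $(\psi,y)$ is continuous on this set. Let $T^*>0$ be the supremum of
$nT$ over all chains. It is a lower semicontinuous, hence measurable, function of
$(D,\psi_0,y_0)$.

\begin{lemma}
\label{lem:blowup}
Assume that any two chains define the same $(\psi,y)$ on their common interval.
If $T^*<\infty$, then $\norm{\psi_t}_{\cC^\eta}$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Suppose that $M_0$ bounds this norm, as well as the norm of $D$ on all
subintervals of $[0,T^*+1]$. In each step of a chain, $(b,g)$ lies in the unit
ball. So by~\eqref{eq:memory}, every step with $iT<T^*$ satisfies
\[
 [y_{(i+1)T}]_T\leqslant\e^{|a_2|T}[y_{iT}]_T+CT\;,
\]
where $C$ depends on $M_0$ but not on $M$, $T$ or $y$. Choose $M$ larger than
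$M_0$ and than $\e^{|a_2|T^*}([y_0]_1+CT^*)$. Then choose $T\leqslant T_M$ such
that $T^*/T$ is not an integer. By induction, $[y_{iT}]_T<M$ as long as $iT<T^*$,
so a further step can be taken. This produces a chain with $nT>T^*$, a
contradiction.
\end{proof}

\section{Renormalisation}
\label{sec:renorm}

Let $D^\eps$ be the classical datum defined by~\eqref{eq:fields},
\eqref{eq:ansatz} and~\eqref{eq:Pi}. The only probabilistic input is the
following result, proved in Appendix~\ref{app:stoch}.

\begin{prop}
\label{prop:stoch}
There is a random datum $D$, independent of the choice of $\varrho$, such that
$\norm{D^\eps-D}\to0$ in probability on every interval $[0,N]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $y_0=v_0$ and $\psi^\eps_0=u_0-X^\eps_0-\Theta^\eps_1(0)$. By
Proposition~\ref{prop:stoch}, $\psi_0^\eps$ converges in probability in
$\cC^\eta$ to $\psi_0=u_0-X_0-\Theta_1(0)$.

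For $\eps>0$, every chain for $(D^\eps,\psi_0^\eps,v_0)$ yields a solution
of~\eqref{eq:renorm} through~\eqref{eq:ansatz}. Solutions are unique. Indeed, the
$L^\infty$-distance $d(t)$ between two solutions $(u,v)$ and $(u',v')$ is bounded
and satisfies
\[
 d(t)\lesssim\int_0^t\bigl(1+\norm{u_s}_{L^\infty}^2
 +\norm{u'_s}_{L^\infty}^2\bigr)\,d(s)\dd s\;,
\]
so it vanishes by Gronwall's lemma. Thus all chains agree, and
Lemma~\ref{lem:blowup} gives the first statement for $\eps>0$.

Any sequence $\eps\to0$ has a subsequence along which $(D^\eps,\psi_0^\eps)$
converges almost surely on every $[0,N]$. Along it, each chain for
$(D,\psi_0,v_0)$ is eventually a chain for $(D^\eps,\psi_0^\eps,v_0)$, and the
corresponding solutions converge. Hence all chains for $(D,\psi_0,v_0)$ agree as
well. They define $(u,v)=(X,0)+\Theta+\Psi$ on $[0,T^*)$, with no reference to
$\varrho$, and Lemma~\ref{lem:blowup} applies. If $\tau<T^*$, some chain has
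$nT>\tau$. So along the subsequence, almost surely, $T_\eps^*>\tau$ eventually and
$(u^\eps,v^\eps)\to(u,v)$ in $\cC^\eta\times\cC^{1/3}$, uniformly on $[0,\tau]$.
As the original sequence was arbitrary, this proves the second statement.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:key}}
\label{app:key}

Write $b_i=S_{i-3}b$, and extend $b$ and $W$ by zero to negative times. Since
$H=IW+PH_0$, we have at each space-time point $z$
\[
 (\Delta_j\psi^\flat-b\,\Delta_jH)(z)=\sum_{|i-j|\leqslant2}
 \int_{[0,\infty)\times\R^3}p_j(h)\bigl[b_i(z-h)-b(z)\bigr]\Delta_iW(z-h)\dd h
 -(b\,\Delta_jPH_0)(z)\;.
\]
We know that $\norm{b_i(\cdot-h)-b}_{3/2}\lesssim(|h|+2^{-i})^{1/8}$ and
$\norm{\Delta_iW}_\infty\lesssim2^{i(1+\kappa)}$. By~\eqref{eq:kernel}, the
integral of $|p_j(h)|(|h|+2^{-j})^{1/8}$ is $O(2^{-2j-j/8})$. Hence the sum is
$O(2^{-j(9/8-\kappa)})$ in $\norm{\cdot}_{3/2}$, and thus in $\norm{\cdot}_r$.
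By~\eqref{eq:schauder}, the norm $\norm{\cdot}_r$ of the last term is at most
$\norm{b}_{3/2}\norm{\Delta_jPH_0}_4\lesssim2^{-j(3/2-\kappa)}$. This
proves~\eqref{eq:freeze}.

For~\eqref{eq:average} we mollify and integrate by parts, as in Young
integration. Let $b_i^\ell(t)=\ell^{-1}\int_{t-\ell}^tb_i(s)\dd s$. Then
$\norm{b_i-b_i^\ell}_1\lesssim\ell^{1/8}$ and
$\norm{b^\ell_i}_\infty+\norm{\partial_tb_i^\ell}_1\lesssim\ell^{-1}$. Therefore
\[
 \int_0^tb_i\,\Delta_iW\dd s=\int_0^t(b_i-b_i^\ell)\,\Delta_iW\dd s
 +b_i^\ell(t)\,\Delta_i\overline W(t)
 -\int_0^t\partial_sb_i^\ell\;\Delta_i\overline W\dd s
\]
is uniformly bounded by a multiple of $\ell^{1/8}2^{i(1+\kappa)}+\ell^{-1}2^{i\kappa}$.
The choice $\ell=2^{-i/2}$ shows that $\overline{b\prec W}$ is bounded in
$E_\infty^{-15/16-\kappa}$. Convolutions in time commute, so
$\overline{\psi^\flat}=I(\overline{b\prec W})$, and~\eqref{eq:schauder} gives the
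first of the bounds
\[
 \norm{\Delta_j\overline{\psi^\flat}}_\infty\lesssim2^{-j(17/16-\kappa)}\;,\qquad
 \norm{\Delta_j\overline{\psi^\flat}}_\infty
 \leqslant T^{1/3}\norm{\Delta_j\psi^\flat}_{3/2}\lesssim T^{1/3}2^{-j(1-\kappa)}\;.
\]
The second follows from H\"older's inequality, \eqref{eq:para}
and~\eqref{eq:schauder}. Their geometric mean with weights $\frac14$ and
$\frac34$ is $T^{1/4}2^{-j(65/64-\kappa)}$, and $\frac{65}{64}-\kappa>\gamma$.
\qed

\section{Proof of Proposition~\ref{prop:linear}}
\label{app:linear}

We apply~\eqref{eq:schauder} with $p=1$ to $g$, and with $p=\frac32$ to
$b\prec W\in E_{3/2}^{-1-\kappa}$. Since $-\frac13-\kappa>\eta$, we get
\begin{equation}
\label{eq:scale}
 \norm{\psi^\sharp}_{q(s),s}\lesssim1\quad(\eta\leqslant s\leqslant\tfrac43)\;,
 \qquad
 \norm{\psi^\flat}_{q(s),s}\lesssim1\quad(\eta\leqslant s\leqslant\tfrac23)\;.
\end{equation}
In particular $\norm{\psi}_{\infty,\eta}\lesssim1$ and
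$\norm{\overline\psi}_{\infty,\eta}\lesssim T$. Furthermore,
$\norm{\overline\psi}_{\infty,\gamma}\lesssim T^{1-1/q(\gamma)}$. For
$\psi^\sharp$ this is H\"older's inequality, and for $\psi^\flat$ it
is~\eqref{eq:average}, because $q(\gamma)<\frac43$. With~\eqref{eq:Qbar}, this
proves~\eqref{eq:memory}. We have not used $y_0$ so far.

It follows that $\sup_t[y_t]_T\lesssim1$. Hence $\norm{y}_{q(s),s}\lesssim1$ for
$s=\eta$ and $s=\gamma$, and by H\"older's inequality in each block for all $s$
in between. In view of~\eqref{eq:exponents}, \eqref{eq:embed}
and~\eqref{eq:scale}, the values $s=\delta,\frac13,\frac23,\gamma$ bound the first
four terms in~\eqref{eq:Psi}.

For the last term, spatial increments are controlled by $\norm{\Psi}_{2,1/3}$. To
treat time increments, note that
\[
 \partial_t\Delta_j\psi=(\Delta_x-1)\Delta_j\psi+\Delta_j(b\prec W+g)\;,\qquad
 \partial_t\Delta_jy=a_1\Delta_j\psi+a_2\Delta_jy\;.
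\]
Since $\norm{\Delta_j\Psi}_1\lesssim2^{-2j/3}$, the function $\Delta_j\Psi$,
extended by zero to negative times, has total variation $O(2^{4j/3})$ in
$L^\infty(\T^3)$. For $0<h\leqslant1$, the increment
$d_j=\Delta_j\Psi-\Delta_j\Psi(\cdot-(h,0))$ therefore satisfies
$\norm{d_j}_1\lesssim h2^{4j/3}$. Also $\norm{d_j}_\infty\lesssim2^{2j/3}$, so
$\norm{d_j}_2\lesssim h^{1/2}2^j$. We conclude that
\[
 \sum_j\norm{d_j}_2\lesssim\sum_j\min\bigl\{h^{1/2}2^j,\,2^{-j/3}\bigr\}
 \lesssim h^{1/8}\;. \tag*{\qed}
\]

\section{Proof of Proposition~\ref{prop:stoch}}
\label{app:stoch}

\subsection{Reduction to second moments}

We use three facts about the multiple Wiener integrals $\mathcal I_n$
(see~\cite[Ch.~1]{Nualart2006}). First,
$\E|\mathcal I_n(f)|^2\leqslant n!\norm{f}_{L^2}^2$. Second, all $L^p(\Omega)$-norms
with $2\leqslant p<\infty$ are equivalent on a finite sum of chaoses. Third, for
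symmetric kernels,
\begin{equation}
\label{eq:wick}
 \mathcal I_n(f)\,\mathcal I_m(g)=\sum_{l=0}^{n\wedge m}l!\binom nl\binom ml
 \mathcal I_{n+m-2l}(f\otimes_lg)\;,
\end{equation}
where $\otimes_l$ contracts $l$ pairs of variables. In Fourier variables, a
contraction pairs a frequency with its opposite.

\begin{lemma}
\label{lem:moments}
Let $\tau^\eps$ be continuous random fields on $[0,N]\times\T^3$ in a fixed finite
sum of chaoses. Assume that each $\Delta_j\tau^\eps(t,x)$ converges in
$L^2(\Omega)$ to a limit independent of $\varrho$, and that
$\E|\Delta_j\tau^\eps(t,x)|^2\lesssim2^{-2js}$ uniformly in $\eps,j,t,x$. Then for
$s'<s$, $\tau^\eps$ converges in probability in $E_4^{s'}$ to a limit independent
of $\varrho$. If in addition
\[
 \E|\Delta_j\tau^\eps(t,x)-\Delta_j\tau^\eps(t',x)|^2\lesssim|t-t'|^{2\theta}2^{-2js}\;,
\]
then the convergence holds in $C^{\theta'}([0,N];\cC^{s'})$ for $0<\theta'<\theta$.
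\end{lemma}

\begin{proof}
Let $\tau=\tau^\eps-\tau^{\eps'}$, possibly with two different mollifiers, and
let $p\geqslant4$. Bernstein's inequality
$\norm{\Delta_j\tau}_{L^\infty}\lesssim2^{3j/p}\norm{\Delta_j\tau}_{L^p}$ and the
equivalence of moments give
\[
 \E\norm{\tau}_{4,s'}^p\lesssim\sum_j2^{j(s'p+3)}\int_0^N\!\!\int_{\T^3}
 \bigl(\E|\Delta_j\tau(t,x)|^2\bigr)^{p/2}\dd x\dd t\;.
\]
For large $p$, this tends to $0$ as $\eps,\eps'\to0$ by dominated convergence.
For the second claim, argue in the same way with the Sobolev--Slobodeckij norm of
$W^{\theta'',p}([0,N];\cC^{s'})$, where $\theta'+1/p<\theta''<\theta$. This norm
dominates that of $C^{\theta'}([0,N];\cC^{s'})$.
\end{proof}

Frequencies are written $\zeta=(\omega,k)\in\R\times(2\pi\Z)^3$, and $\dd\zeta$ is
$\dd\omega/2\pi$ times counting measure. Put $\jb\zeta=1+|\omega|^{1/2}+|k|$ and
$\jb k=1+|k|$. Balls for these weights have volume growth of dimension $d=5$ and
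$d=3$, respectively. In either setting, for $\mu>0$,
\begin{align}
\label{eq:conv1}
 \int_{\jb\nu\geqslant\mu}\jb{\zeta-\nu}^{-a}\jb\nu^{-b}\dd\nu
 &\lesssim\mu^{d-a-b}&&\text{if }0\leqslant a<d<a+b\;,\\
\label{eq:conv2}
 \int\jb{\zeta-\nu}^{-a}\jb\nu^{-b}\dd\nu
 &\lesssim\jb\zeta^{d-a-b}&&\text{if moreover }b<d\;.
\end{align}
For the first bound, integrate the first factor over
$\{\jb{\zeta-\nu}\leqslant\mu\}$ and use H\"older's inequality on the complement.
The second follows because $\jb\nu$ or $\jb{\zeta-\nu}$ is at least $\jb\zeta/2$.
We also use repeatedly that $\int\jb\zeta^{-a}\dd\omega\lesssim\jb k^{2-a}$ for
$a>2$.

Let $K(\zeta)=(\ii\omega+1+|k|^2)^{-1}$ be the symbol of $\cL^{-1}$, and set
$K_\eps(\zeta)=\hat\varrho(\eps^2\omega,\eps k)K(\zeta)$ and $\sigma=|K_\eps|^2$.
For fixed $\eps>0$ we have $\int\jb\zeta^4\sigma<\infty$, so $X$ is continuous.
The Wick powers $X$, $W$ and $X^3-3C_1X$ at a point $z$ are the Wiener integrals
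of order $n=1,2,3$ with kernels $\prod_{i=1}^n\e^{\ii\zeta_i\cdot z}K_\eps(\zeta_i)$.
Their spectral densities are $n!\,\sigma^{*n}$. By~\eqref{eq:conv2},
\begin{equation}
\label{eq:density}
 \sigma^{*n}(\zeta)\lesssim\jb\zeta^{n-5}\;,\qquad n=1,2,3\;.
\end{equation}
All second-moment bounds below are obtained by bounding integrands in absolute
value and using $|K_\eps|\lesssim|K|\lesssim\jb\zeta^{-2}$. Since $K_\eps\to K$
pointwise, dominated convergence then also gives the $L^2(\Omega)$-convergence
required in Lemma~\ref{lem:moments}. So only the bounds need to be checked.

\subsection{The fields and their time integrals}

The fields $\tau=X,W,H,Z$ have spectral densities $O(\jb\zeta^{-a})$ with
$a=4,3,7,6$, respectively. For $0\leqslant\theta\leqslant1$ with $a-4\theta>2$,
this gives
\begin{align*}
 \E|\Delta_j\tau_t|^2&\lesssim2^{j(5-a)}\;,\\
 \E|\Delta_j(\tau_t-\tau_{t'})|^2&\lesssim|t-t'|^{2\theta}\,2^{j(5-a+4\theta)}\;,\\
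 \E|\Delta_j(\overline\tau_t-\overline\tau_{t'})|^2&\lesssim|t-t'|\,2^{j(3-a)}\;.
\end{align*}
The last line is the gain of one derivative. It follows from
$\jb\zeta\geqslant\jb k$ and
$\int|\e^{\ii\omega t}-\e^{\ii\omega t'}|^2\omega^{-2}\dd\omega=2\pi|t-t'|$.

By Lemma~\ref{lem:moments} with small $\theta$, the fields $X,W,H,Z$ converge
uniformly in time at any regularity below $-\frac12,-1,1,\frac12$, respectively.
With $\theta=\frac16$, $Z$ also converges in $C^{1/8}_tL^\infty_x$. The primitives
$\overline X,\overline W,\overline Z$ converge in $C^{1/8}_t\cC^s$ for $s$ below
$\frac12,0,\frac32$, respectively. By~\eqref{eq:Qbar}, the same holds for $QX$ and
$QZ$. This deals with $X,W,\overline W,H$ and $\Theta$. By~\eqref{eq:sum}, it also
deals with the terms $QZ\succeq X$ and $QZ\succeq W$ in $\Pi_1$ and $\Pi_2$.

\subsection{The products}

Five products remain, namely $Z\succeq X$, $QX\succeq X$, $Z\succeq W$,
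$QX\succeq W$ and $H\succeq W$. The second factor is a Wick power of order
$m\in\{1,2\}$. At a fixed time $t$, the first factor is a Fourier multiplier $J$
applied to a Wick power of order $n$. For $Z$ and $H$ we have $J=K$, with $n=3$
and $n=2$. For $QX$ we have $n=1$ and
\[
 J(\zeta)=\int_0^t\e^{sa_2}a_1\e^{-\ii\omega s}\dd s\;,\qquad
 |J(\zeta)|\lesssim(1+|\omega|)^{-1}\quad\text{uniformly in }t\leqslant N\;.
\]
The symbol of $\succeq$ is
$\vartheta(k,k')=\sum_j\varphi_j(k)\chi(2^{-j-2}k')\in[0,1]$. It equals $1$ if
$|k'|\leqslant2|k|$, and it vanishes unless $\jb{k+k'}\lesssim\jb k$.

By~\eqref{eq:wick}, the product is $\sum_ll!\binom nl\binom ml\cW_l$, where
$\cW_l(z)$ is a Wiener integral of order $n+m-2l$. Let $\zeta=(\omega,k)$ and
$\zeta'=(\omega',k')$ be the sums of the uncontracted frequencies in the first and
second factor. The kernel of $\cW_l(z)$ is
$\prod_i\e^{\ii\zeta_i\cdot z}K_\eps(\zeta_i)$ multiplied by
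\[
 M_l(\zeta,\zeta')=\int J(\zeta+\nu)\,\vartheta(k+k_\nu,k'-k_\nu)\,
 \sigma^{*l}(\mathrm d\nu)\;,
\]
where $k_\nu$ is the spatial part of $\nu$ and $\sigma^{*0}$ is the Dirac mass at
$0$. Hence $\E|\Delta_j\cW_l(z)|^2\lesssim\sum_{\bar k}\varphi_j(\bar k)^2\Gamma_l(\bar k)$,
with
\[
 \Gamma_l(\bar k)=\iint_{k+k'=\bar k}|M_l(\zeta,\zeta')|^2\,
 \sigma^{*(n-l)}(\mathrm d\zeta)\,\sigma^{*(m-l)}(\mathrm d\zeta')\;.
\]
Put $\mu=\jb{\bar k}$. The integrand of $M_l$ vanishes unless
$\jb{k+k_\nu}\gtrsim\mu$. We show that, after subtracting the counterterms,
\begin{equation}
\label{eq:goal}
 \Gamma_l\lesssim\mu^{-3}\quad\text{for }Z\succeq X,\ QX\succeq X,\ H\succeq W\;,
 \qquad
 \Gamma_l\lesssim\mu^{\kappa-2}\quad\text{for }Z\succeq W,\ QX\succeq W\;.
\end{equation}
Lemma~\ref{lem:moments} then applies with $s=0$ and $s=-\frac12-\frac\kappa2$,
respectively, which gives the convergence of $\Pi_1$, $\Pi_2$ and $\Pi_3$.

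\medskip\noindent\emph{No contraction.}
We have $\int|J|^2\sigma^{*n}\dd\omega\lesssim\jb k^{-b}$, with $b=4$ for $Z$ and
$QX$, and $b=5$ for $H$. Also $\int\sigma^{*m}\dd\omega'\lesssim\jb{k'}^{m-3}$.
Since $\jb k\gtrsim\mu$, the bound~\eqref{eq:conv1} on the lattice gives
$\Gamma_0\lesssim\mu^{m-b}$.

\medskip\noindent\emph{One contraction.}
For $QX$ we have $|M_1|\lesssim\int(1+|\omega|)^{-1}\jb\zeta^{-4}\dd\zeta<\infty$.
So $\cW_1$ is bounded, deterministic and constant in space if $m=1$, while
$\Gamma_1\lesssim\mu^{-2}$ if $m=2$. For $J=K$, the bounds~\eqref{eq:conv1}
and~\eqref{eq:conv2} give
\[
 |M_1|\lesssim\int_{\jb{\zeta+\nu}\gtrsim\mu}\jb{\zeta+\nu}^{-2}\jb\nu^{-4}\dd\nu
 \lesssim(\mu+\jb\zeta)^{-1}\;.
\]
For $Z\succeq X$ we have $\zeta'=0$, so
$\Gamma_1\lesssim\int\jb\zeta^{-5}\dd\omega\lesssim\mu^{-3}$. For $m=2$ and
$n\in\{2,3\}$, \eqref{eq:density} gives
$|M_1|^2\sigma^{*(n-1)}(\zeta)\lesssim\mu^{n-7/2}\jb\zeta^{-9/2}$. Therefore,
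by~\eqref{eq:conv2},
\[
 \Gamma_1\lesssim\mu^{n-7/2}\sum_{k+k'=\bar k}\jb k^{-5/2}\jb{k'}^{-2}
 \lesssim\mu^{n-5}\;.
\]

\medskip\noindent\emph{Two contractions.}
Here $m=2$, $J=K$ and $\zeta'=0$. Since $\vartheta(k,-k)=1$, we have
$2M_2(0,0)=2\int K\sigma^{*2}=C_2$. In $H\succeq W$, the term $2\cW_2$ equals
$C_2$ and is cancelled exactly. In $Z\succeq W$ the term is $6\cW_2$, so
subtracting $3C_2X$ replaces $M_2(\zeta,0)$ by $M_2(\zeta,0)-M_2(0,0)$. As
$\vartheta(k+k_\nu,-k_\nu)=1$ for $|k_\nu|\geqslant2|k|$,
\[
 |M_2(\zeta,0)-M_2(0,0)|\lesssim\int|K(\zeta+\nu)-K(\nu)|\,\jb\nu^{-3}\dd\nu
 +\int_{|k_\nu|\leqslant2|k|}\jb\nu^{-5}\dd\nu\;.
\]
The last integral is $O(1+\log\jb k)$. For the first, let
$\lambda=\min\{\jb{\zeta+\nu},\jb\nu\}$. From
$|K(\zeta+\nu)^{-1}-K(\nu)^{-1}|\lesssim\jb\zeta(\jb{\zeta+\nu}+\jb\nu)$ we get
\[
 |K(\zeta+\nu)-K(\nu)|\lesssim\min\bigl\{\lambda^{-2},\jb\zeta\lambda^{-3}\bigr\}
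 \leqslant\jb\zeta^{\kappa/2}\lambda^{-2-\kappa/2}\;.
\]
By~\eqref{eq:conv1} with lower limit $1$, the first integral is
$O(\jb\zeta^{\kappa/2})$. Hence
$\Gamma_2\lesssim\int\jb\zeta^{\kappa-4}\dd\omega\lesssim\mu^{\kappa-2}$. This
proves~\eqref{eq:goal}, and with it the proposition.
\qed

{\small
\begin{thebibliography}{10}

\bibitem{BK2016}
N.~Berglund and C.~Kuehn.
\newblock Regularity structures and renormalisation of FitzHugh--Nagumo SPDEs in
three space dimensions.
\newblock {\em Electron. J. Probab.}, 21:1--48, 2016.

\bibitem{BK2019}
N.~Berglund and C.~Kuehn.
\newblock Corrigendum to ``Regularity structures and renormalisation of
FitzHugh--Nagumo SPDEs in three space dimensions''.
\newblock {\em Electron. J. Probab.}, 24:1--22, 2019. arXiv:1805.02890.

\bibitem{CC2018}
R.~Catellier and K.~Chouk.
\newblock Paracontrolled distributions and the 3-dimensional stochastic
quantization equation.
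\newblock {\em Ann. Probab.}, 46(5):2621--2679, 2018.

\bibitem{CL1995}
J.-Y. Chemin and N.~Lerner.
\newblock Flot de champs de vecteurs non lipschitziens et \'equations de
Navier--Stokes.
\newblock {\em J. Differential Equations}, 121(2):314--328, 1995.

\bibitem{DPD2003}
G.~Da~Prato and A.~Debussche.
\newblock Strong solutions to the stochastic quantization equations.
\newblock {\em Ann. Probab.}, 31(4):1900--1916, 2003.

\bibitem{GIP2015}
M.~Gubinelli, P.~Imkeller, and N.~Perkowski.
\newblock Paracontrolled distributions and singular PDEs.
\newblock {\em Forum Math. Pi}, 3:e6, 2015.

\bibitem{Hairer2014}
M.~Hairer.
\newblock A theory of regularity structures.
\newblock {\em Invent. Math.}, 198(2):269--504, 2014.

\bibitem{JP2023}
A.~Jagannath and N.~Perkowski.
\newblock A simple construction of the dynamical $\Phi^4_3$ model.
\newblock {\em Trans. Amer. Math. Soc.}, 376, 2023. arXiv:2108.13335.

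\bibitem{MW2017}
J.-C. Mourrat and H.~Weber.
\newblock The dynamic $\Phi^4_3$ model comes down from infinity.
\newblock {\em Comm. Math. Phys.}, 356(3):673--753, 2017.

\bibitem{MWX2017}
J.-C. Mourrat, H.~Weber, and W.~Xu.
\newblock Construction of $\Phi^4_3$ diagrams for pedestrians.
\newblock In {\em From Particle Systems to Partial Differential Equations}.
Springer, 2017. arXiv:1610.08897.

\bibitem{Nualart2006}
D.~Nualart.
\newblock {\em The Malliavin Calculus and Related Topics}.
\newblock Springer, second edition, 2006.

\end{thebibliography}
}

\end{document}
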